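\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\IK{{\mathbb K}}
\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\IZ{{\mathbb Z}}
\def\mA{\mathcal{A}}
\def\mG{\mathcal{G}}
\def\mI{\mathcal{I}}
\def\mL{\mathcal{L}}
\def\mM{\mathcal{M}}
\def\mQ{\mathcal{Q}}
\def\mX{\mathcal{X}}
\def\zbar{{\overline{z}}}
\def\wbar{{\overline{w}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{$L^p$-Extremal Teichm\"uller mappings are unique on surfaces of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Martin and Yao proved that a homotopy class of homeomorphisms between hyperbolic surfaces of finite area contains exactly one minimiser of the $L^p$ mean distortion, and that it is a diffeomorphism. We extend this theorem to quasiconformal classes on every hyperbolic surface whose area grows subexponentially, minimality being tested on compact sets. The growth condition is optimal for every $1<p<\infty$: uniqueness fails on surfaces of arbitrarily small exponential growth, even for the lift of a minimiser between closed surfaces. In particular, the uniqueness assertion of the Schoen conjecture, which is the case $p=1$, extends to no larger exponent.
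\end{abstract}

\section{Introduction}
\subsection{Ahlfors' problem and surfaces of infinite area.}
Let $R$ and $S$ be hyperbolic Riemann surfaces, and let $d\sigma_R$ be hyperbolic area. Ahlfors \cite{Ah} approached Teichm\"uller's theorem through the energies
\[
\mathsf E_p(f)=\int_R\IK_f^p\,d\sigma_R,\qquad \IK_f=\frac{1+|\mu_f|^2}{1-|\mu_f|^2},\qquad \mu_f=\frac{f_\zbar}{f_z}.
\]
For surfaces of finite area and $1\le p<\infty$, Martin and Yao \cite[Theorem 1]{MY1} show that $\mathsf E_p$ has exactly one homeomorphic minimiser in each homotopy class of homeomorphisms, and that this is a diffeomorphism. They expect it to be quasiconformal beyond the case of closed surfaces.

If the area is infinite, so is $\mathsf E_p$, and one asks for a mapping which minimises on every compact set. We call such a mapping $L^p$-extremal. When $p=1$ its inverse is harmonic, and every Teichm\"uller class on every surface contains exactly one such mapping. This is the Schoen conjecture; existence is due to Markovi\'c \cite{M2}, and uniqueness to Li and Tam \cite{LT} and Markovi\'c \cite{M1}. For $p>1$ we find that the answer depends on the growth exponent
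\[
\gr(R)=\limsup_{r\to\infty}\frac1r\log\sigma_R\big(B(z_0,r)\big)\in[0,1].
\]

\begin{theorem}\label{Main}
Let $R$ be a hyperbolic Riemann surface with $\gr(R)=0$, let $f_0:R\to S$ be $K_0$-quasiconformal, and let $1<p<\infty$. Then the Teichm\"uller class $[f_0]$ contains exactly one $L^p$-extremal mapping $f$. It is a real analytic, quasiconformal, bi-Lipschitz diffeomorphism. Moreover:
\begin{enumerate}
\item[(i)] $f$ minimises the mean distortion over the whole surface. That is, for every $g\in[f_0]$,
\[
\liminf_{\varepsilon\to0}\frac{\int_R(\IK_g^p-\IK_f^p)\,e^{-\varepsilon d(z_0,z)}\,d\sigma_R}{\int_Re^{-\varepsilon d(z_0,z)}\,d\sigma_R}\ge0 .
\]
\item[(ii)] If $R$ has finite area, $f$ is the only minimiser of $\mathsf E_p$ among all homeomorphisms of finite distortion homotopic to $f_0$.
\end{enumerate}
Existence, uniqueness and regularity hold more generally when $\gr(R)<\varepsilon_0$, where $\varepsilon_0>0$ depends only on $p$ and $K_0$.
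\end{theorem}

Part (ii) is the theorem of \cite{MY1} for $p>1$, with the addition that the minimiser is quasiconformal at the punctures. Our proof does not use that theorem. The new cases include $\IC\setminus(\IZ+i\IZ)$ and every regular cover of a closed surface whose deck group is abelian, nilpotent or of intermediate growth. No periodicity of $f_0$ and no bound on the injectivity radius is assumed.

\subsection{Notation and precise formulation.}
The hyperbolic metric is $\eta|dz|^2$, of curvature $-1$, with distance $d$. Homeomorphisms preserve orientation unless they are called reflections, and we use one letter for a mapping and its lift to the disk $\ID$. The class $[f_0]$ consists of the quasiconformal mappings $R\to S$ having a lift which agrees with a lift of $f_0$ on $\partial\ID$. We write $K(f)$ for the maximal dilatation. A homeomorphism has \emph{finite distortion} if it lies in $W^{1,1}_{loc}$ and its derivative vanishes almost everywhere on the zero set of its Jacobian.

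\begin{definition}
A quasiconformal $f:R\to S$ is \emph{$L^p$-extremal} if
\[
\int_E\IK_f^p\,d\sigma_R\le\int_E\IK_g^p\,d\sigma_R
\]
whenever $E\subset R$ is compact and $g$ is a homeomorphism of finite distortion homotopic to $f$ relative to $R\setminus E$. It is \emph{stationary} if its Ahlfors--Hopf differential
\[
\Phi=\IK_h^{p-1}\,\eta(h)\,h_w\overline{h_\wbar}\;dw^2,\qquad h=f^{-1},
\]
is holomorphic.
\end{definition}
These two properties will turn out to be equivalent.

\subsection{The regime of exponential growth.}
The hypothesis $\gr(R)=0$ cannot be replaced by $\gr(R)<\varepsilon$ with $\varepsilon$ independent of $K_0$, however close $p$ is to $1$.

\begin{theorem}\label{Sharp}
Let $1<p<\infty$ and $\varepsilon>0$. There is a minimiser of $\mathsf E_p$ between two closed surfaces with a lift $f:R\to S$ to regular covers such that $\gr(R)<\varepsilon$, and $f$ belongs to an infinite dimensional manifold of $L^p$-extremal diffeomorphisms, all lying in $[f]$.
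\end{theorem}

Lifting further, we obtain for each $p>1$ a quasisymmetric homeomorphism of the circle with infinitely many $L^p$-extremal quasiconformal extensions to the hyperbolic disk. The optimality asserted here concerns growth conditions. We do not determine which individual surfaces of exponential growth have the uniqueness property.

\subsection{Addressing the lack of a maximum principle.}
The distance between two harmonic maps into a hyperbolic surface is subharmonic. Theorem \ref{Sharp} shows that nothing so strong is available when $p>1$. Our uniqueness proof uses instead the Reich--Strebel inequality, which was applied to harmonic maps by Markovi\'c and Mateljevi\'c \cite{MM} and to mean distortion in \cite{MY3}; see also \cite{Z}. That inequality needs an integrable differential. We therefore multiply $\Phi$ by a slowly decaying weight and project back to the holomorphic differentials. For two extremals, the first order errors so created cancel.

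For Theorem \ref{Sharp} we show that along suitable degenerating surfaces the second variation converges to an electrical network, and that for each $p>1$ this network can have a negative conductance. On a tree of high valence such a network has many bounded equilibria, and they survive perturbation. The limit is justified by the weighted estimate of Combes and Thomas \cite{CT} and by convergence of forms in the sense of Mosco \cite{Mos}.

Interior regularity for mean distortion is studied in \cite{MY2,GT}. Hyperbolically weighted problems of finite energy on the disk are treated in \cite{MY4}, and the dependence of the minimiser on a pair of closed surfaces in \cite{MY5}. The role of growth has precedents in McMullen's theorem on amenable covers \cite{Mc} and, for linear operators, in Sturm's theorem on $L^p$ spectra \cite{Stu}.

\section{Proof of Theorem \ref{Main}}
Fix $1<p<\infty$. The growth of $R$ plays no part until \S\ref{secunique}.

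\subsection{A comparison identity.}
For a quasiconformal $f$ write
\[
\IK_f=\cosh s,\quad s\ge0,\qquad m(s)=\tfrac12\sinh s\,\cosh^{p-1}s .
\]
Then $K(f)=\|e^s\|_\infty$ and $f^*|\Phi|=m(s)\,d\sigma_R$. At a point where $s>0$, take a coordinate $x+iy$ on $S$ in which $\Phi=1$ at that point. The pull-back of the hyperbolic metric by $h$ is there
\begin{equation}\label{metric}
(e^sdx^2+e^{-s}dy^2)/m(s).
\end{equation}
If $g=\xi\circ f$, it follows that $\IK_g=(e^{-s}|\xi_x|^2+e^s|\xi_y|^2)/2J_\xi$, that is,
\begin{equation}\label{identity}
\IK_g-\IK_f=(X-1)\sinh s+e^{-s}(\IK_\xi-1),\qquad X=|\xi_y|^2/J_\xi .
\end{equation}
For a Beltrami coefficient $\mu$ and a quadratic differential $q$ define the area form
\[
\mI(\mu,q)=\frac{|\mu|^2|q|-\re(\mu q)}{1-|\mu|^2}.
\]
Then $(X-1)|\Phi|=2\mI(\mu_\xi,\Phi)$. By (\ref{identity}) and the convexity of $t^p$,
\begin{equation}\label{compare}
(\IK_g^p-\IK_f^p)\,d\sigma_R\ \ge\ 4p\,f^*\mI(\mu_\xi,\Phi)+\frac{2p}{K(f)}\,|\mu_\xi\circ f|^2\,d\sigma_R .
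\end{equation}
This also holds where $s=0$. Taking $\xi=w+tV$ in (\ref{identity}), with $V$ smooth and supported in a chart, we find that the first variation of the energy is $-4p\re\int\Phi V_\wbar$. By Weyl's lemma, an $L^p$-extremal mapping is stationary.

\subsection{Scalar equations and smoothness.}
Let $f:\ID\to\ID$ be stationary and not conformal. Away from the zeros of $\Phi$ let $x+iy=\int\sqrt\Phi$, and regard $x,y$ as functions on the source through $f$. They are defined up to sign and additive constants. By (\ref{metric}), in the hyperbolic metric,
\begin{equation}\label{grad}
|\nabla x|^2=e^{-s}m(s),\qquad|\nabla y|^2=e^sm(s),\qquad dy=e^s*dx .
\end{equation}
Hence $\operatorname{div}(e^s\nabla x)=\operatorname{div}(e^{-s}\nabla y)=0$. Scalar equations of this kind are used for other energies in \cite[Part II]{MY4}. As in \cite[\S2.3]{MY1},
\[
\gamma:=m'/m=\coth s+(p-1)\tanh s\ \ge\ \gamma_0:=\min\{p,2\}>1 .
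\]
Thus both $e^{\pm s}m(s)$ have positive derivative on $[0,\infty)$, and for $u=x$ or $u=y$ the function $s$ is a smooth function of $|\nabla u|^2$. So $u$ is a Lipschitz weak solution of a quasilinear elliptic equation with smooth coefficients, and is smooth. In a frame $e_1=\nabla u/|\nabla u|$, $e_2$ the equation reads
\begin{equation}\label{elliptic}
\Big(\frac{\gamma+1}{\gamma-1}\Big)^{\pm1}\nabla^2u(e_1,e_1)+\nabla^2u(e_2,e_2)=0 ,
\end{equation}
with the upper sign for $x$. Its ellipticity ratio is at most $\kappa=(\gamma_0+1)/(\gamma_0-1)$.

The function $\phi=u_z^2$ is single valued and locally bounded, and (\ref{elliptic}) gives
\[
|\phi_\zbar|\le\gamma_0^{-1}\,|\phi_z-2(\log\eta)_z\,\phi|
\]
off a discrete set. Apply $\|(\theta\phi)_z\|_2=\|(\theta\phi)_\zbar\|_2$ with cut-off functions $\theta$ which vanish near this set and have bounded Dirichlet integrals. This shows $\phi\in W^{1,2}_{loc}(\ID)$. Inverting the Beltrami operator in some $L^r$, $r>2$ (see \cite[Chapter 5]{AIM}), we then get
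\begin{equation}\label{holder}
\|\phi\|_{C^\alpha(|z|<1/4)}\le C\sup_{|z|<1/2}|\phi| ,
\end{equation}
where $C$ and $\alpha$ depend only on $p$.

\begin{lemma}\label{smooth}
A stationary mapping is a real analytic diffeomorphism. The normalised stationary $K$-quasiconformal self-maps of $\ID$ form a compact set in $C^1_{loc}$. In particular they are hyperbolically bi-Lipschitz and satisfy $|\Phi|\le C\eta$, with constants depending only on $p$ and $K$.
\end{lemma}
\begin{proof}
With $\phi=y_z^2$ we have $\mu_f=\tanh(s/2)\,\overline\phi/|\phi|$ and $4|\phi|/\eta=e^sm(s)$. So $\mu_f$ is a locally Lipschitz function of $\phi/\eta$, and (\ref{holder}) bounds it in $C^\alpha_{loc}$. By the Schauder theory of the Beltrami equation \cite[Chapter 15]{AIM}, $f$ is a $C^{1,\alpha}$ diffeomorphism with uniform local bounds. Holomorphy of $\Phi$ passes to $C^1$ limits, which gives compactness. The global bounds follow by M\"obius invariance.

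Along a rank one line $A+tB$ the determinant $l(t)$ is affine, and $|A+tB|^2/l(t)$ has second derivative $2|B-(l'/l)A|^2/l>0$ at $t=0$. So the analytic integrand $\eta\IK^p$ satisfies the strict Legendre--Hadamard condition. Its $C^1$ critical points are therefore analytic \cite[Chapter 6]{Mo}.
\end{proof}

\subsection{Stationary mappings minimise.}
\begin{lemma}\label{minimal}
Let $f:R\to S$ be stationary and let $g=\xi\circ f$ be a homeomorphism of finite distortion. Suppose that $g$ is homotopic to $f$ relative to $R\setminus E$, where either $E$ is compact, or $E=R$ has finite area. Then
\begin{equation}\label{gap}
\int_E(\IK_g^p-\IK_f^p)\,d\sigma_R\ge\frac{2p}{K(f)}\int_E|\mu_\xi\circ f|^2\,d\sigma_R .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\Phi\not\equiv0$ and that the left side is finite. Then $J_g>0$ almost everywhere, as for any planar homeomorphism with locally integrable distortion \cite[Chapter 4]{HK}, and $X|\Phi|$ is integrable on $E'=f(E)$. By (\ref{compare}) we need $\int_{E'}(X-1)|\Phi|\ge0$. Measure derivatives in the metric $|\Phi|$ on both sides. We have $X\ge2|\xi_y|-J_\xi$ and $\int_{E'}J_\xi|\Phi|\le\int_{E'}|\Phi|$. So $v=|\xi_y|-1$ is integrable, and it is enough to show $\int v\,|\Phi|\ge0$.

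Lift $\xi$ through the homotopy, and let $d_\Phi$ be the distance of $|\Phi|$ on $\ID$. Trajectories in $\ID$ minimise $d_\Phi$ \cite[\S16]{St}. For a vertical unit vector $\mathbf e$ let $c:(T_-,T_+)\to\ID$ be the maximal trajectory with $c'(0)=\mathbf e$, and put
\[
U(\mathbf e)=\lim_{t\downarrow T_-}\big(d_\Phi(\xi(c(0)),c(t))+t\big).
\]
The limit is monotone, $|U(\mathbf e)|\le d_\Phi(\xi(c(0)),c(0))$, and $U$ descends to $S$. The vertical flow $F_t$ on such vectors preserves $|\Phi|$-area, and the triangle inequality gives
\[
U\circ F_t-U\le\int_0^tv\circ F_r\,dr\qquad\text{almost everywhere.}
\]
If $E$ is compact, $U$ is bounded with compact support, so for small $t$ the left side has integral zero. If $R$ has finite area, the flow is defined almost everywhere and the total measure is finite. Then truncating $U$ and using Fatou's lemma shows that the left side has non-negative integral. In both cases $\int v\,|\Phi|\ge0$.
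\end{proof}

So stationary mappings are $L^p$-extremal. If the left side of (\ref{gap}) is zero, $\xi$ is conformal, and the homotopy makes it the identity. This gives Theorem \ref{Main}(ii) as soon as a stationary mapping exists.

\subsection{A bound for the maximal distortion.}
\begin{lemma}\label{apriori}
If a stationary $f:\ID\to\ID$ has the boundary values of a $K_0$-quasiconformal mapping, then $K(f)\le C(p,K_0)$.
\end{lemma}
\begin{proof}
Assume $\Phi\not\equiv0$. Let $u$ be $x$ or $y$, on either the source or the target. On the target $u$ is harmonic. So in all four cases (\ref{holder}) holds and $u$ solves an equation $a^{ij}\nabla_{ij}u=0$ with eigenvalues in $[1,\kappa]$. The continuous function $|\nabla u|$ vanishes exactly at the points corresponding to zeros of $\Phi$, and $A=\sup|\nabla u|$ is finite.

Let $\delta(z,z')$ be the infimum of $\int|du|$ over paths from $z$ to $z'$. By a \emph{leaf} we mean a properly embedded line along which $du=0$. We use two facts about holomorphic quadratic differentials on a disk \cite[\S\S14--16, 24]{St}: every point lies on a leaf, and every arc of a gradient line of $u$ realises $\delta$ between its ends.

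\medskip\noindent\emph{Step 1.} Let $c$ be a compact arc of a leaf $L$, and $c^*$ the geodesic segment with the same ends. If $z$ lies in a relatively compact component $G$ of $\ID\setminus(c\cup c^*)$, we claim
\begin{equation}\label{chord}
\delta(z,L)\le9\kappa A\,e^{-d(z,c^*)/2\kappa}.
\end{equation}
Choose an open half-plane $P\ni z$ which misses $c^*$ and has $d(z,\partial P)=d(z,c^*)$. On $P$ put $r=d(\cdot,\partial P)$, and let $v=\delta(\cdot,L)$ in $G$ and $v=0$ elsewhere. Then $v$ is $A$-Lipschitz on $P$ with bounded support. Let $B=4\kappa Ae^{-(r-1)/2\kappa}$, and suppose $v-B$ has a positive maximum over $\{r\ge1\}$ at $z_1$.

On $\{r=1\}$ the function $B$ decreases at rate $2A$, so $r(z_1)>1$. At a zero of $|\nabla u|$ the function $v$ is differentiable with zero gradient, so $\nabla u(z_1)\ne0$. A leaf $L_1$ through $z_1$ separates $\ID$ and misses $L$. Choose the branch of $u$ which vanishes at $z_1$ and is positive on the side of $L_1$ away from $L$. Then $v\ge v(z_1)+u$ near $z_1$, so $u-B$ has a local maximum there. The Hessian of $B$ has eigenvalues $B/4\kappa^2$ and $-B\tanh r/2\kappa$, whence at $z_1$
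\[
0=a^{ij}\nabla_{ij}u\le\frac B{2\kappa}\Big(\frac12-\tanh1\Big)<0 .
\]
Therefore $v\le B$ on $\{r\ge1\}$, and (\ref{chord}) follows from the Lipschitz bound.

The winding number of $c\cup c^*$ jumps across each point of $c^*\setminus c$, so such a point lies on the boundary of some $G$. Hence
\begin{equation}\label{onchord}
\delta(\cdot,L)\le9\kappa A\quad\text{on }c^* .
\end{equation}

\noindent\emph{Step 2.} By (\ref{holder}) there is a gradient arc $I$, of length $r_1=r_1(p)$, on which $|\nabla u|\ge A/2$. Take leaves $L_1,L_2$ crossing $I$, at $\delta$-distance at least $Ar_1/8$ from each other and from both ends of $I$. Each crosses $I$ only once. Let $c\subset L_j$ be an arc with the crossing point in its interior. Either $c^*$ meets $I$, or the winding numbers of $c\cup c^*$ at the two ends of $I$ differ and (\ref{chord}) applies at one of them. In both cases $d(c^*,I)\le C(p)$. As $c$ exhausts $L_j$, a subsequence of the $c^*$ therefore converges to a complete geodesic $L_j^*$, and $d(L_1^*,L_2^*)\le C(p)$.

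Now pass to the other disk by $f$ or $h$. This preserves leaves and $\delta$; let $A'$ be the supremum of $|\nabla u|$ there. The chords of the image arcs converge to the geodesics whose ends are the images of the ends of $L_j^*$. These are within $C(p,K_0)$ of each other, because a $K_0$-quasiconformal mapping is a quasi-isometry with constants depending only on $K_0$. By (\ref{onchord}),
\[
Ar_1/8\le\delta(L_1,L_2)\le\big(18\kappa+C(p,K_0)\big)A' .
\]

\noindent\emph{Step 3.} On the target $|\nabla x|=|\nabla y|$. Two applications of Step 2 thus give $\sup|\nabla y|\le C(p,K_0)\sup|\nabla x|$ on the source. By (\ref{grad}) both gradients increase with $s$ and their ratio is $e^s$. So the ratio of the suprema is $K(f)$.
\end{proof}

\subsection{Existence.}
Suppose first that $R$ is closed. Let $\mu$ be the Beltrami coefficient of a diffeomorphism in $[f_0]$, and let $S_t$ be $R$ with the conformal structure $t\mu$, $0\le t\le1$. Consider the set of $t$ for which the identity $R\to S_t$ is homotopic to a stationary mapping. It contains $0$, and it is closed by Lemmas \ref{smooth} and \ref{apriori}. The linearised Euler--Lagrange operator at a stationary mapping is elliptic and self-adjoint. By (\ref{gap}) its kernel consists of holomorphic vector fields on $S_t$, and so is trivial. The implicit function theorem in $C^{2,\alpha}$ shows that the set is open, and hence it contains $1$.

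In general, call a torsion free Fuchsian group $\Gamma$ \emph{good} if every Teichm\"uller class on $\ID/\Gamma$ contains a stationary mapping. Suppose good groups $\Gamma_n$ converge geometrically to a torsion free Fuchsian group $\Gamma$, and let $\mu$ be a $\Gamma$-invariant Beltrami coefficient. Let $\nu$ be the restriction of $\mu$ to a compact subset of the interior of a fundamental polygon. For large $n$ the $\Gamma_n$-translates of this set are disjoint, and
\[
\sum_{T\in\Gamma_n}T^*\nu\longrightarrow\sum_{T\in\Gamma}T^*\nu\quad\text{in }L^1_{loc}.
\]
A diagonal choice gives, along a subsequence, $\Gamma_n$-invariant $\mu_n\to\mu$ almost everywhere with $\|\mu_n\|_\infty\le\|\mu\|_\infty$. The normalised solutions of the Beltrami equations converge uniformly on $\overline\ID$. By Lemmas \ref{smooth} and \ref{apriori}, the stationary mappings with these boundary values subconverge to a stationary mapping. It has the boundary values determined by $\mu$ and conjugates $\Gamma$ to a M\"obius group. So $\Gamma$ is good.

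We apply this three times. A group of finite coarea is a geometric limit of cocompact groups: replace the cusps by geodesic boundaries of length $1/n$, keep the other Fenchel--Nielsen coordinates, and double. A finitely generated group is contained in one of finite coarea; in the non-elementary case, double the convex core. By the subgroup separability of surface groups \cite{Sc} it is then a decreasing intersection of groups of finite coarea. Finally, any group is an increasing union of finitely generated ones. Thus every $\Gamma$ is good.

\subsection{Uniqueness; cancellation of the weighted errors.}\label{secunique}
We use the Reich--Strebel inequality in the following form \cite[Chapter 4]{GL}. If a quasiconformal $\xi:S\to S$ has a lift which is the identity on $\partial\ID$, then
\begin{equation}\label{RS}
\int_S\mI(\mu_\xi,q)\ge0\quad\text{for every integrable holomorphic }q .
\end{equation}
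Let $f,g\in[f_0]$ be stationary, with differentials $\Phi,\Psi$. Put
\[
\xi=g\circ f^{-1},\qquad\mu=\mu_\xi,\qquad\mu'=\mu_{\xi^{-1}} .
\]
Constants now depend only on $p$ and $K_0$. By Lemmas \ref{smooth} and \ref{apriori}, the maps $f,g,\xi$ are bi-Lipschitz, $\xi$ moves points a bounded distance, and $|\Phi|_\eta,|\Psi|_\eta\le C$, where $|q|_\eta=|q|/\eta$. For $\varepsilon>\gr(R)$ set
\[
\chi(w)=e^{-\varepsilon d(z_0,f^{-1}(w))},\qquad\|F\|^2=\int_S|F|^2\chi\,d\sigma_S .
\]
Then $\chi$ is integrable on $S$. Take $\varepsilon$ so small that $\log\chi$, which is $C\varepsilon$-Lipschitz, is $\frac14$-Lipschitz. For $F\ge0$ on $S$ let
\[
\mathcal HF(w)=\int_\ID e^{-7d(w,\zeta)/4}F(\zeta)\,d\sigma(\zeta).
\]
The kernel is symmetric, $\mathcal H1\le C$ and $\mathcal H\chi\le C\chi$. So $\mathcal H$ is bounded on $L^1(\chi\,d\sigma_S)$ and on $L^2(\chi\,d\sigma_S)$.

We measure the distance of $\xi$ from the identity at $w$ as follows. Conjugate the lift by a M\"obius map so that $w$ becomes $0$, and put $D(w)=|\xi(0)|+|\xi_w(0)-1|$. This defines a function on $S$.

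\begin{lemma}\label{korn}
$\|D\|+\|\mu'\|+\big\||\Psi-\Phi|_\eta\big\|\le C\|\mu\|$.
\end{lemma}
\begin{proof}
Each M\"obius conjugate of $\xi$ is $C$-Lipschitz in the Euclidean metric and is the identity on $\partial\ID$. Hence
\[
\int_\ID|\xi_w-1|^2\,dA=\int_\ID|\xi_\wbar|^2\,dA\le C\int_\ID|\mu|^2\,dA ,
\]
and Poincar\'e's inequality gives the same bound for $\int_\ID|\xi-w|^2dA$. Euclidean area $dA$ is comparable to $e^{-2d(0,\cdot)}d\sigma$. So $\int_{B(w,1)}D^2d\sigma\le C\,\mathcal H(|\mu|^2)(w)$ for every unit ball in $\ID$. Integration against $\chi$ over $S$ gives $\|D\|\le C\|\mu\|$. The bound for $\mu'$ is a change of variable.

The definition of $\Phi$ can be written
\[
\Phi(f)f_z^2=-\eta\,\IK_f^{p-1}\,\overline{\mu_f}\,(1-|\mu_f|^2)^{-2},
\]
and likewise for $\Psi$ and $g$. The chain rule gives $|\mu_g-\mu_f|\le C|\mu|$ and $g_z=\xi_wf_z(1+O(|\mu|))$. Therefore $|\Psi(\xi)\xi_w^2-\Phi|_\eta\le C|\mu|$. Cauchy's estimate gives $|\Psi(\xi)\xi_w^2-\Psi|_\eta\le CD$, and the last bound follows.
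\end{proof}

The Bergman projection
\[
\mathcal Pq(w)=\frac3\pi\int_\ID\frac{(1-|\zeta|^2)^2}{(1-w\overline\zeta)^4}\,q(\zeta)\,dA(\zeta)
\]
commutes with M\"obius maps and fixes the holomorphic $q$ with $|q|_\eta$ bounded. In hyperbolic terms its kernel is $O(e^{-2d})$. For such $q$ put $Tq=\mathcal P(\chi q)-\chi q$. Since $|\chi(\zeta)-\chi(w)|\le C\varepsilon\chi(w)e^{d(w,\zeta)/4}$,
\begin{equation}\label{comm}
|Tq|_\eta\le C\varepsilon\chi\,\mathcal H|q|_\eta .
\end{equation}
In particular $\mathcal P(\chi q)$ is integrable on $S$. Within a bounded distance of a point $w_1$, the differential $T\Phi+(\chi-\chi(w_1))\Phi$ is holomorphic and of size $O(\varepsilon\chi(w_1))$. So $T\Phi$ has Lipschitz constant $O(\varepsilon\chi(w_1))$ there, and
\begin{equation}\label{commlip}
|(T\Phi)(\xi)\xi_w^2-T\Phi|_\eta\le C\varepsilon\chi D .
\end{equation}

Add (\ref{compare}) to the same inequality with $f$ and $g$ exchanged, multiply by $\chi\circ f$, and integrate. The left sides cancel. With $\chi'=\chi\circ\xi^{-1}$ we obtain
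\begin{equation}\label{sum}
c\|\mu\|^2\le-\int_S\mI(\mu,\chi\Phi)-\int_S\mI(\mu',\chi'\Psi),\qquad c>0 .
\end{equation}
Apply (\ref{RS}) to $\xi$ and to $\xi^{-1}$, with the respective differentials
\[
\mathcal P(\chi\Phi)=\chi\Phi+T\Phi,\qquad\mathcal P(\chi\Psi)=\chi'\Psi+T\Psi+(\chi-\chi')\Psi .
\]
Note that $\mI(\mu,q+e)\le\mI(\mu,q)-\re(\mu e)+C|\mu|^2|e|$, and that $|\chi-\chi'|\le C\varepsilon\chi\,D\circ\xi^{-1}$. With Lemma \ref{korn} and (\ref{comm}), inequality (\ref{sum}) becomes
\[
c\|\mu\|^2\le\Big|\int_S\mu\,T\Phi+\int_S\mu'\,T\Psi\Big|+C\varepsilon\|\mu\|^2 .
\]
Each of these two integrals is only of first order in $\mu$. However, $\mu'(\xi)J_\xi=-\mu(1-|\mu|^2)\xi_w^2$, so their sum equals
\[
\int_S\mu'\,T(\Psi-\Phi)+\int_S\mu\,\big[T\Phi-(1-|\mu|^2)(T\Phi)(\xi)\xi_w^2\big].
\]
By (\ref{comm}), (\ref{commlip}), Lemma \ref{korn} and the Cauchy--Schwarz inequality, both terms are $O(\varepsilon\|\mu\|^2)$. We conclude that
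\[
\|\mu\|^2\le C\varepsilon\|\mu\|^2<\infty .
\]
Fix $\varepsilon=\varepsilon_0(p,K_0)$ with $C\varepsilon_0<1$. If $\gr(R)<\varepsilon_0$, then $\mu=0$ and $g=f$.

Finally let $\gr(R)=0$, and let $g=\xi\circ f$ be any member of $[f_0]$. By (\ref{RS}) with $q=\mathcal P(\chi\Phi)$, and (\ref{comm}),
\[
\int_S\mI(\mu_\xi,\chi\Phi)\ge-C_g\,\varepsilon\int_S\chi\,d\sigma_S
\]
for all small $\varepsilon>0$. Together with (\ref{compare}) this gives (i), and Theorem \ref{Main} is proved.\hfill$\Box$

\section{Exponential growth; proof of Theorem \ref{Sharp}}
We shall construct a lifted minimiser whose linearised Euler--Lagrange operator, acting on bounded fields, has a right inverse and an infinite dimensional kernel.

\subsection{The second variation.}
Let $f$ be stationary with $\Phi=\lambda\omega^2$, where $\lambda>0$ and $\omega$ is a holomorphic $1$-form. From now on $\omega=dx+i\,dy$, and gradients and integrals refer to the flat metric $|\omega|^2$. For a vector field $V$ on $S$ write $\omega(V)=a+ib$.

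Suppose $V$ is smooth, with compact support away from the zeros of $\omega$. For $\xi=w+tV$, with $w=x+iy$, we have
\begin{align*}
X-1&=t(b_y-a_x)+t^2\big(|\nabla a|^2-(a_xb_y-a_yb_x)\big)+O(t^3),\\
\IK_\xi-1&=\tfrac12t^2\big((a_x-b_y)^2+(a_y+b_x)^2\big)+O(t^3).
\end{align*}
The terms $b_y-a_x$ and $a_xb_y-a_yb_x$ integrate to zero. So by (\ref{identity}) the energy changes by $2p\lambda t^2\mQ(V)+O(t^3)$, where
\begin{equation}\label{Q}
\mQ(V)=\int_S|\nabla a|^2+\beta\,(a_x-b_y)^2+\tau\,(a_y+b_x)^2,
\end{equation}
\[
\tau=\frac1{e^{2s}-1},\qquad\beta=\frac{\beta_0}{1+2\tau}+\tau,\qquad\beta_0=\frac{p-1}2 .
\]
Observe that $\frac12\min\{\beta_0,1\}\le\beta\le\beta_0+\tau$ and $|\beta-\beta_0|\le p\tau$.

The area form $\tau|\omega|^2$ is comparable to $d\sigma_S$, because $\tau m(s)=\frac14e^{-s}\cosh^{p-1}s$. Thus $\mQ$ is continuous on $W^{1,2}$. As points have zero capacity, $4p\lambda\mQ$ is the second variation for all $V$. Bochner's formula in curvature $-1$ gives
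\begin{equation}\label{coercive}
\mQ(V)\ge c\int_S|\overline\partial V|^2d\sigma_S\ge c'\|V\|_{W^{1,2}}^2 ,
\end{equation}
with constants depending on $f$.

The next lemma lets us make $\tau$ small. The existence statement in it also follows from \cite[Theorem 1.1]{MY5}.

\begin{lemma}\label{background}
Let $S_0$ be a closed hyperbolic surface with an anticonformal reflection $\iota$ and a holomorphic $1$-form $\omega\not\equiv0$ such that $\iota^*\omega=\overline\omega$. There are stationary mappings $f:R_0\to S_0$, conjugating a reflection of $R_0$ to $\iota$, with $\Phi=\lambda\omega^2$ and $\int_{S_0}\tau$ arbitrarily small.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sphere of holomorphic quadratic differentials with $\|q\|_1=1$ and $\iota^*q=\overline q$. Fix $0<k<1$, and let $R_q$ be $S_0$ with the conformal structure $k\overline q/|q|$. The stationary mapping $R_q\to S_0$ homotopic to the identity is unique, so it commutes with $\iota$. By Lemmas \ref{smooth} and \ref{apriori} its differential $\Phi_q$ is continuous in $q$. Its inverse $h$ is homotopic to a Teichm\"uller mapping, so the Reich--Strebel inequality \cite[Chapter 4]{GL} gives
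\[
\frac{1+k}{1-k}\le\int_{S_0}\frac{\big|1+\mu_h\,q/|q|\big|^2}{1-|\mu_h|^2}\,|q| .
\]
If $\Phi_q$ were a non-positive multiple of $q$, the right side would be at most $1$. Hence $q\mapsto\Phi_q/\|\Phi_q\|_1$ is a self-map of $\Sigma$ homotopic to the identity, and is onto. So $\Phi_q=\lambda\omega^2$ for some $q$ and some $\lambda>0$.

The Dirichlet energy $\int\IK_f\,d\sigma$ of $h$ tends to infinity as $k\to1$, since the least energy is a proper function of the target in Teichm\"uller space \cite{W}. As $2\|\Phi\|_1\ge\int(\IK_f-1)\,d\sigma$, we get $\lambda\to\infty$. Now $\lambda\int_{S_0}1/m(s)$ is the hyperbolic area of $R_q$, which is fixed. For each $\theta>0$ we have $\tau\le\theta+C_\theta/m(s)$. Therefore $\int\tau\to0$.
\end{proof}

\subsection{A network with a negative conductance.}\label{secnetwork}
Our surfaces are made of rectangles, with right sides glued to left sides by piecewise translations. We then double across all the horizontal sides. Each rectangle becomes a cylinder of closed vertical leaves, and $dx+i\,dy$ becomes a holomorphic $1$-form $\omega$ with $\iota^*\omega=\overline\omega$, where $\iota$ is the reflection of the double. A field $V$ is $\iota$-invariant when $a$ is even and $b$ is odd under $\iota$. We write $\langle\cdot\rangle$ for the mean over a closed vertical leaf.

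A \emph{fork} is the double of the rectangle $[0,2\ell]\times[-1,1]$ slit along $[\ell,2\ell]\times\{0\}$. It consists of three cylinders. Its \emph{terminals} are the doubles of the left side, labelled $0$, and of the two halves of the right side, labelled $\pm$. For an even function $a$ on a fork $A$ put
\[
\mQ_A(a)=\int_A|\nabla a|^2+\beta_0\langle a_x\rangle^2 .
\]
This is what remains of (\ref{Q}) when $\tau=0$ and we minimise over $b$. Let $M(P_0,P_+,P_-)=\sum M_{ij}P_iP_j$ be the minimum of $\mQ_A$ when $a$ takes the constant value $P_i$ on terminal $i$. The symmetric matrix $(M_{ij})$ has zero row sums.

\begin{lemma}\label{fork}
If $\ell$ is small, then $M_{+-}>0$.
\end{lemma}
\begin{proof}
By Jensen's inequality the function $x/2\ell$ is optimal for the data $(0,1,1)$, so $M(0,1,1)=2(1+\beta_0)/\ell$.

For the data $(0,1,-1)$ we use a function on the slit rectangle which is odd in $y$. It equals $x/2\ell$ for $y\ge\ell$, and $a_0(x/\ell,y/\ell)$ for $0<y<\ell$. Here $a_0$ is a fixed Lipschitz function on $[0,2]\times[0,1]$, equal to $x/2$ on the top, to $1$ on the right side, and to $0$ on the left side and on $[0,1]\times\{0\}$. The Dirichlet integral over the fork is $2/\ell+O(1)$. In the two cylinders with $x>\ell$ we have $|\langle a_x\rangle|=1/2\ell+O(1)$. In the cylinder with $x<\ell$ we have $\langle a_x\rangle=0$, by oddness. So $M(0,1,-1)\le(2+\beta_0)/\ell+O(1)$, and
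\[
4M_{+-}=M(0,1,1)-M(0,1,-1)\ge\beta_0/\ell-O(1).
\]
This is positive for small $\ell$ because $p>1$.
\end{proof}

Fix such an $\ell$. Then $\operatorname{tr}M=-\sum_{i\ne j}M_{ij}$ is smaller than $M_*:=\sum_{i\ne j}|M_{ij}|$. Fix an integer $N$ with
\begin{equation}\label{N}
\operatorname{tr}M/M_*+2/N<1 .
\end{equation}
Consider the finite graph with one central vertex and $N$ further vertices, each joined to the centre by three edges labelled $0,+,-$. Let $\mathcal T$ be its universal cover. The vertices over the centre are called \emph{nodes}. At each other vertex place a fork, with its terminals assigned to the three adjacent nodes according to the labels. Give the edges length $\frac12$. A ball of radius $j$ in $\mathcal T$ then has $O((6N)^j)$ vertices.

Let $\mA$ be the disjoint union of the forks, and $\mX$ the Banach space of even functions on $\mA$ with norm $\sup_A\|\cdot\|_{L^2(A)}$. A \emph{network function} is an even function $a$ with $\sup_A\|a\|_{W^{1,2}(A)}<\infty$ which takes one constant value $P_v$ on all the terminals at each node $v$. Put $\mQ_\infty=\sum_A\mQ_A$. We write $\mL_\infty a=Y$ if $\mQ_\infty(a,a')=\int_\mA Ya'$ for all network functions $a'$ supported in finitely many forks.

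\begin{lemma}\label{network}
For $Y\in\mX$ the equation $\mL_\infty a=Y$ has a solution which depends linearly and boundedly on $Y$. The solutions of $\mL_\infty a=0$ form an infinite dimensional space.
\end{lemma}
\begin{proof}
On each fork, write $a$ as the minimiser with the same terminal values plus a function vanishing on the terminals. The two parts are $\mQ_A$-orthogonal, and the second is determined by $Y$ fork by fork. So it suffices to show that the operator
\[
(\mM P)_v=\sum_{(A,i)\text{ at }v}\ \sum_jM_{ij}P_{v(A,j)}
\]
on bounded functions of the nodes has a bounded right inverse and an infinite dimensional kernel. Here $v(A,j)$ is the node at terminal $j$ of $A$.

Root $\mathcal T$ at a node. Given a bounded $Z$, define $P=\mathcal UZ$ as follows. It is $0$ at the root. If $v'$ is a child node of $v$, reached by entering a fork at terminal $i$ and leaving at terminal $j$, then
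\[
P_{v'}=\sgn(M_{ij})\,Z_v/NM_* .
\]
Each node has $N$ terminals with each label, and all but at most one lead to children. The diagonal entry of $\mM$ is $N\operatorname{tr}M$. Hence $\|\mM\mathcal U-I\|$ is at most the left side of (\ref{N}), and $\mM\mathcal U$ is invertible. The kernel of $\mM$ is then a complement to the range of $\mathcal U$. This range has infinite codimension, since at every node children of the same type receive equal values.
\end{proof}

\subsection{Construction of the surfaces.}
We realise each node by a piece of surface which is almost a short circuit. Let $n\ge1$ and $n'=2Nn$. A \emph{mixer} is the double of the following complex. Take squares $Q_1,\dots,Q_{n'}$ and $Q'_1,\dots,Q'_{n'}$ of side $1/n$. Divide the right side of each $Q_i$ and the left side of each $Q_j'$ into $n'$ equal intervals, and glue the $j$th interval of $Q_i$ to the $i$th interval of $Q'_j$. The remaining vertical sides are called \emph{free}.

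Let $a$ be an even $W^{1,2}$ function on the mixer, with means $a_i$ on $Q_i$ and $a_j'$ on $Q_j'$, and let $P$ be the average of the $a'_j$. The trace inequality in a square says $\int_{\partial Q_i}|a-a_i|^2\le Cn^{-1}\int_{Q_i}|\nabla a|^2$. Applied on the glued intervals it gives
\[
\frac1n\sum_i|a_i-P|^2+\frac1n\sum_j|a'_j-P|^2=\frac1{nn'}\sum_{i,j}|a_i-a'_j|^2\le\frac Cn\int|\nabla a|^2 .
\]
Applied once more on the free sides it gives
\begin{equation}\label{mixer}
\int_{\text{free sides}}|a-P|^2\,dy\le\frac Cn\int_{\text{mixer}}|\nabla a|^2 .
\end{equation}

Take one mixer and $N$ forks. Before doubling, glue the free right sides, in groups of $2n$, to the terminals $0$, and the free left sides, in groups of $n$, to the terminals $\pm$. The result is a closed surface $S_{0,n}$. It is hyperbolic since $\omega$ has zeros. The same gluing carried out along $\mathcal T$, with a mixer at each node, gives a regular cover $S_n$ of $S_{0,n}$. The forks in $S_n$ do not depend on $n$.

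Since points have zero capacity, there is an even Lipschitz function $0\le\vartheta_n\le1$ on $S_{0,n}$ which vanishes near the zeros of $\omega$ and satisfies the first inequality below. Having chosen it, use Lemma \ref{background} to choose a stationary mapping satisfying the second:
\begin{equation}\label{choice}
\int_{S_{0,n}}|\nabla\vartheta_n|^2+(1-\vartheta_n)^2\le\frac1n,\qquad\int_{S_{0,n}}\tau\,(1+|\nabla\vartheta_n|^2)\le\frac1n .
\end{equation}
Let $f_n:R_n\to S_n$ be its lift.

\begin{lemma}\label{growth}
$\gr(R_n)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
On a cylinder of a fork, the Dirichlet integral of $x$ in the conformal structure of $R_n$ is $\int e^{-s}\le\int\sqrt\tau$, by (\ref{metric}). This tends to $0$, so the modulus of the cylinder in $R_n$ tends to infinity. The core curves correspond to the edges of $\mathcal T$. They separate the ends in different ways, so they are essential and pairwise non-homotopic. Their geodesic representatives cut $R_n$ into compact pieces, of finitely many isometry types, arranged along $\mathcal T$. The lengths of these geodesics tend to $0$, so by the collar lemma any two are at distance at least $W_n$, where $W_n\to\infty$. A ball of radius $r$ meets $O((3N)^{r/W_n})$ pieces. Thus $\gr(R_n)\le\log(3N)/W_n$.
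\end{proof}

\subsection{Convergence of the second variations.}
All vector fields are now $\iota$-invariant. Let $\mQ_n$ be the form (\ref{Q}) of $f_n$, and $\mL_n$ the associated operator. Put $\pi V=a|_\mA$, and let $\pi^*Y$ be the functional $V\mapsto\int_\mA aY$. For $\Lambda>0$ set
\[
\mQ_n^\Lambda(V)=\mQ_n(V)+\Lambda\int_\mA a^2,\qquad\mL_n^\Lambda=\mL_n+\Lambda\pi^*\pi .
\]
We use the same notation for $n=\infty$, with network functions in place of fields. The subscript $ul$ marks the space of fields whose norms on unit balls are uniformly bounded.

\begin{lemma}\label{decay}
There is $\Lambda$ such that, for all large $n$, the equation $\mL_n^\Lambda V=F$ with $F\in L^2_{ul}$ has a unique solution $V\in W^{1,2}_{ul}$, depending boundedly on $F$. The operator $\mG_n=\pi(\mL_n^\Lambda)^{-1}\pi^*$ on $\mX$ has blocks $\mG_n(A,B):L^2(B)\to L^2(A)$ satisfying
\begin{equation}\label{blocks}
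\|\mG_n(A,B)\|\le C\,(12N)^{-d_{\mathcal T}(A,B)},
\end{equation}
with $C$ independent of $n$. The same holds for $n=\infty$, with sources in $\mX$.
\end{lemma}
\begin{proof}
Call a vertical leaf in a fork \emph{light} if $\int\tau\,dy\le n^{-1/2}$ on it. By (\ref{choice}), for large $n$ the light leaves fill at least half of each of the three cylinders. Fix a node $v_0$ and put $k=\log12N$. There is then a Lipschitz function $\psi$ with the following properties:
\begin{itemize}
\item $\psi=k\,d_{\mathcal T}(v,v_0)$ on the mixer at $v$;
\item in each cylinder of a fork, $\psi$ depends only on $x$;
\item $|\psi_x|\le C_0:=2k/\ell$, and $\psi_x=0$ almost everywhere off the light leaves.
\end{itemize}
From (\ref{Q}),
\[
\mQ_n^\Lambda(e^\psi W,e^{-\psi}W)=\mQ_n^\Lambda(W)-\int_\mA\psi_x^2\big((1+\beta)a^2+\tau b^2\big),
\]
where $\omega(W)=a+ib$. On each leaf in a fork, $\sup a^2\le C\int(a^2+a_y^2)\,dy$. Since $b$ is odd, $\sup b^2\le C\int b_y^2\,dy$. Also $\int b_y^2\le C\mQ_n(W)$, because $\beta$ is bounded below. So the last integral is at most
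\[
C_0^2(1+\beta_0)\int_\mA a^2+Cn^{-1/2}\Big(\mQ_n(W)+\int_\mA a^2\Big).
\]
With $\Lambda=4C_0^2(1+\beta_0)$ and $n$ large we obtain
\begin{equation}\label{CT}
\mQ_n^\Lambda(e^\psi W,e^{-\psi}W)\ge\tfrac12\mQ_n^\Lambda(W).
\end{equation}
The same holds for the truncations $\min\{\psi,j\}$.

Let $F$ be supported in the mixer at $v_0$ or in a fork next to it. By (\ref{coercive}) there is a solution $V\in W^{1,2}$. Test with $e^{2\psi}V$, using truncations first. Then (\ref{CT}) bounds $\mQ_n^\Lambda(e^\psi V)$ in terms of $F$. For $F=\pi^*Y$ the bound is $C\|Y\|_2^2$ with $C$ independent of $n$, which gives (\ref{blocks}). The decay $(12N)^{-j}$ is summable against the growth $(6N)^j$, so adding these solutions solves the equation for any $F\in L^2_{ul}$. If $V\in W^{1,2}_{ul}$ and $\mL_n^\Lambda V=0$, we may test with $e^{-2\psi}V$, and (\ref{CT}) with $W=e^{-\psi}V$ gives $V=0$.

For $n=\infty$ the subtracted integral is $\int\psi_x^2(a^2+\beta_0\langle a\rangle^2)$, and the same argument applies.
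\end{proof}

\begin{lemma}\label{converge}
$\mG_n\to\mG_\infty$ in operator norm on $\mX$.
\end{lemma}
\begin{proof}
By (\ref{blocks}) and invariance under the deck group, it is enough to prove norm convergence of each block. The block $\mG_\infty(A,B)$ is compact. So we must show that $Y_n\rightharpoonup Y$ in $L^2(B)$ implies $\mG_nY_n\to\mG_\infty Y$ in $L^2(A)$.

Let $V_n$ minimise $\mQ_n^\Lambda(V)-2\int_BaY_n$, and write $\omega(V_n)=a_n+ib_n$. The energies $\mQ_n^\Lambda(V_n)$ are bounded. Along a subsequence, $a_n\to a$ weakly in $W^{1,2}$ of every fork, hence strongly in $L^2$ of the fork and of its terminals. By (\ref{mixer}), $a$ is a network function. We may also assume that $(a_n)_x-(b_n)_y$ has a weak $L^2$ limit on every fork. This limit has leaf means $\langle a_x\rangle$. Since $\beta\to\beta_0$ in measure, lower semicontinuity and Jensen's inequality give
\[
\mQ_\infty^\Lambda(a)\le\liminf\mQ_n^\Lambda(V_n).
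\]

Conversely, let $a'$ be a Lipschitz network function supported in finitely many forks. Such functions are dense for the norm given by $\mQ_\infty^\Lambda$. Extend $a'$ by constants to the mixers. Let $b'$ be smooth and odd, with compact support in the open cylinders of the forks. Define $V_n'$ by $\omega(V_n')=\vartheta_na'+ib'$. By (\ref{choice}),
\[
\mQ_n^\Lambda(V'_n)\longrightarrow\int_\mA|\nabla a'|^2+\beta_0(a'_x-b'_y)^2+\Lambda a'^2 .
\]
On each leaf $a'_x-\langle a'_x\rangle$ is even with mean zero. So it can be approximated in $L^2$ by such derivatives $b'_y$, and the limit above can be made arbitrarily close to $\mQ_\infty^\Lambda(a')$. Comparing $V_n$ with $V_n'$, we see that $a$ minimises $\mQ_\infty^\Lambda(a)-2\int_BaY$. Thus $a=\mG_\infty Y$.
\end{proof}

\subsection{The nonlinear equation.}
If $\mL_\infty a=Y$, then $\mG_\infty(Y+\Lambda a)=a$, and so
\[
(I-\Lambda\mG_\infty)(Y+\Lambda a)=Y .
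\]
By Lemma \ref{network}, the operator $I-\Lambda\mG_\infty$ has a bounded right inverse and an infinite dimensional kernel. Both properties persist under small perturbations in norm, as the kernel remains a complement to the range of that right inverse. By Lemmas \ref{converge} and \ref{growth} we can fix $n$ so that $I-\Lambda\mG_n$ has both properties and $\gr(R_n)<\varepsilon$.

Let $F\in L^2_{ul}$, and let $Y$ solve $(I-\Lambda\mG_n)Y=\Lambda\pi(\mL_n^\Lambda)^{-1}F$. Then
\[
V=(\mL_n^\Lambda)^{-1}(F+\pi^*Y)
\]
satisfies $\Lambda\pi V=Y$, and hence $\mL_nV=F$. Taking $F=0$ we see that the kernel of $\mL_n$ in $W^{1,2}_{ul}$ is infinite dimensional. Now $\mL_n$ is the lift of an elliptic system with smooth coefficients on a closed surface. So, by interior regularity, it has a bounded right inverse and an infinite dimensional kernel as an operator $C_b^{2,\alpha}\to C_b^\alpha$ between the spaces of invariant fields with bounded H\"older norms.

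For small $V\in C_b^{2,\alpha}$ put $g_V=\exp(V)\circ f_n$, using the hyperbolic exponential map of $S_n$. This is a quasiconformal diffeomorphism whose lift is at bounded distance from that of $f_n$, so $g_V\in[f_n]$. Distinct small $V$ give distinct mappings. The Euler--Lagrange expression of the energy with respect to $V$ is a smooth map $C_b^{2,\alpha}\to C_b^\alpha$ near $0$. It preserves invariance and vanishes at $0$, where its derivative is $4p\lambda\mL_n$. By the implicit function theorem, its zero set near $0$ is a manifold modelled on $\ker\mL_n$. For each $V$ in this set $g_V$ is stationary, and therefore $L^p$-extremal by Lemma \ref{minimal}. This proves Theorem \ref{Sharp}.\hfill$\Box$

\end{document}
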